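\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mythm}{Theorem}
\newtheorem{mypro}{Proposition}
\newtheorem{mylem}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\DW}{\mathrm{DW}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcH}{\mathcal{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Dimension Reduction and Finiteness]{Dimension Reduction and Finiteness for Motion Group Representations of $(3+1)$-TQFTs}
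\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Wang conjectured that, for a link with a generalized axis, the motion group representations from a $1$-extended $(3+1)$-TQFT are built from surface braid group representations of $(2+1)$-TQFTs. They proved a version for torus links with pure flux labels in untwisted Dijkgraaf-Witten theory. We prove the sub-representation form of the conjecture for all anomaly-free theories, all links with generalized axes and all labels, where a label is allowed to reduce to a direct sum of labels. For each theory, one $(2+1)$-TQFT serves for every link. The form that asks for an exact direct sum is false in general, but it holds for torus links in every theory, with an annulus as the surface. We also prove that every such theory represents the mapping class group of every compact $3$-manifold, and the motion group of every link, with finite image.
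\end{abstract}

\maketitle

\section{Introduction}

Loop excitations of a topological phase in three spatial dimensions can be knotted and linked, and their statistics are described by representations of motion groups of links. A $1$-extended $(3+1)$-topological quantum field theory (TQFT) supplies such representations. It is natural to ask how they compare with the much better understood braid group representations of $(2+1)$-TQFTs.

Qiu and Wang \cite{QW} proposed an answer for a link $L\subset S^3$ that is braided about a fibered knot with fiber $F$. Their Conjecture 4.1 predicts that the motion group representations are direct sums of $(2+1)$-TQFT representations of surface braid groups of $F$. They explain that, because of the monodromy, one should expect a sub-representation of such a sum, acted on by the commutant of the monodromy. Their main theorem \cite[Thm.~2]{QW} concerns torus links with pure flux labels in untwisted Dijkgraaf-Witten (DW) theory, and it has a singular $2$-complex in place of a surface. Reduction along a product with the circle was subsequently determined for twisted DW theories, and for orbifold theories in general, by M\"uller and Woike \cite{MW}. Product reduction also underlies the work on necklace links in \cite{WL,BD}. We know of no earlier result for general fibrations or general theories.

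Our main result, Thm.~\ref{main}, proves the sub-representation form of the conjecture. For each $1$-extended $(3+1)$-TQFT $Z$ we find a finite group $\Gamma$ such that the single $(2+1)$-TQFT
$$Z'=\DW^{2+1}_\Gamma\otimes \TV$$
works for all links, all axes and all labels. Here $\TV$ is the Turaev-Viro theory of $SU(2)_2$. Passing to a sub-representation is unavoidable: Prop.~\ref{counter} gives a counterexample to the exact direct sum form. For torus links we do obtain an exact decomposition in Thm.~\ref{torus}. It extends \cite[Thm.~2]{QW} to all theories and all labels, and replaces the $2$-complex by an annulus.

On the way we prove in Thm.~\ref{finite} that all mapping class group and motion group representations of $Z$ have finite image. So moving loops never produces a universal set of quantum gates in these theories. In $(2+1)$ dimensions finiteness fails in general, and holds for gauge theories and their relatives \cite{ERW,Gus,LR}. In $(3+1)$ dimensions it is suggested by the description of topological orders as finite gauge theories \cite{LKW,JF}. We do not use that description, and we assume neither unitarity nor full extension.

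The proofs use surgery on $4$-manifolds. Reutter \cite{Reu} showed that $1$-extended theories do not vanish on $S^2\times S^2$, and in \cite{Reu,RSP} TQFT invariants are studied through Kreck's stable classification \cite{Kre}. We start from these ideas. We show that surgeries on loops define commuting projectors which single out finite gauge groups of bounded order, and that a diffeomorphism acts trivially once a bordism class vanishes. We then control that class from the fiber by enlarging the gauge group twice. Killing a cohomology class by enlarging a finite group is a known device, see for instance \cite{WWW}.

Three limits of our results should be noted. We treat anomaly-free theories, whereas \cite{QW} also admits projective ones. In Thm.~\ref{main} a label of $Z$ is replaced by a direct sum of labels of $Z'$, so outside the case of torus links we do not obtain a map from simple labels to simple labels. Finally, for motions that permute components, the multiplicity in that sum depends on how many components carry the same label.

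Sec.~\ref{basic} sets up the representations and recalls the facts on bordism that we need. Sec.~\ref{surgery} constructs the projectors and proves finiteness. Sec.~\ref{reduction} treats the conjecture and ends with the torus links.

\subsection{Notations}

Manifolds are smooth, compact and oriented unless they are frame bundles or link complements. Diffeomorphisms preserve orientation, and boundary components have parameterized collars.

1. $\Mod(Y)$ is the group of isotopy classes of diffeomorphisms of $Y$ that respect the collars, possibly permuting them. $\PMod(Y)$ is the finite index subgroup of those that are the identity near $\partial Y$.

2. $\Cyl(f)$ is the mapping cylinder of $f$, that is, $Y\times I$ with its top identified with $Y$ by $f$.

3. $\Fr(W)$ is the oriented frame bundle of the stable tangent bundle of $W$. For connected $W$ we put $\tp(W)=\pi_1(\Fr(W))$. The non-trivial loop in a fiber gives a central element $\epsilon$ with $\epsilon^2=1$ and $\tp(W)/\langle\epsilon\rangle=\pi_1(W)$. If $\dim W\le3$, then $\tp(W)\cong\pi_1(W)\times\Z_2$.

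4. $\mu(Y,\sigma)\in\Z/16$ is the Rochlin invariant of a closed spin $3$-manifold, the signature modulo $16$ of any spin $4$-manifold that it bounds.

5. $E$ is the exterior of a link $L\subset S^3$, and $C(g)$ is the centralizer of a group element $g$.

\section{TQFTs, Motion Groups, and Bordism}\label{basic}

\subsection{$1$-extended TQFTs}

\begin{mydef}
A $1$-extended $(d+1)$-TQFT is a symmetric monoidal $2$-functor $Z$ from the oriented bordism bicategory $\mathrm{Bord}_{d+1,d,d-1}$ to finite semisimple $\C$-linear categories. When $d=3$ we require $Z(S^3)\cong\C$, as in \cite{QW}.
\end{mydef}

A \emph{label} of a connected closed $(d-1)$-manifold $\Sigma$ is a simple object of $Z(\Sigma)$, up to isomorphism. A $d$-manifold $Y$ gives an object $Z(Y)$ of $Z(\partial Y)$. For a family $X=(X_i)$ of objects, one for each boundary component, set
$$V_Z(Y;X)=\Hom(\boxtimes_iX_i,Z(Y)).$$
A bordism $W$ from $Y$ to $Y'$ which is a product along $\partial Y=\partial Y'$ gives a morphism $Z(W):Z(Y)\to Z(Y')$. It depends only on the diffeomorphism class of $W$ relative to its boundary. The label preserving subgroup of $\Mod(Y)$ acts on $V_Z(Y;X)$ through mapping cylinders. We use the standard gluing formula
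\begin{equation}\label{glue}
V_Z(Y_1\cup_\Sigma Y_2;X_1,X_2)\cong\bigoplus_aV_Z(Y_1;X_1,a)\otimes V_Z(Y_2;X_2,a^*).
\end{equation}
Here $a$ runs over the labelings of $\Sigma$, and $a^*$ is the dual labeling of $-\Sigma$. The formula is natural for diffeomorphisms of the two pieces.

From now on $Z$ is a $1$-extended $(3+1)$-TQFT. By Reutter \cite[Secs.~2 and 3]{Reu}, $Z(S^2\times S^2)\ne0$. Hence the ball and the punctured $S^2\times S^2$ give non-zero vectors in the line $Z(S^3)$. Their ratio is a scalar $s\neq0$ such that
\begin{equation}\label{stab}
Z(W\#(S^2\times S^2))=s\,Z(W)
\end{equation}
for every connected $4$-dimensional bordism $W$, with or without corners.

\subsection{Motion groups}\label{motion}

Frame the components of an oriented link $L$ in a way that motions preserve, for example by the zero framing. The end of a motion of $L$ determines an element of $\Mod(E)$ up to Dehn twists along the boundary tori. Such a twist is a natural automorphism of the identity functor of $Z(T^2)$, so it is a scalar on each label. Thus the label preserving motions act projectively on $V_Z(E;X)$, through the linear action of $\Mod(E)$. For pure fluxes in untwisted DW theory the scalars are $1$, and this is the permutation representation of \cite{QW}.

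A \emph{generalized axis} of $L$ is a fibered knot $\gamma$, disjoint from $L$, whose fibers are positively transverse to $L$ \cite{Gol}. Let $F$ be a fiber and $P=F\cap L$, and let $S$ be $F$ with small open disks about $P$ removed. The framing of $L$ lifts the monodromy to $\phi\in\Mod(S)$. The exterior $M$ of $L\cup\gamma$ is the mapping torus of $\phi$, and $E$ is the union of $M$ and a solid torus. In \cite{QW} the surface braid group means the mapping class group of $(F,P)$. Its framed version is the subgroup of $\Mod(S)$ fixing the boundary circle $\gamma$.

Fix labels $X_i$ for the components $L_i$. Let $\mcH$ be the group of elements of $\Mod(S)$ which fix $\gamma$, commute with $\phi$ and preserve the labels. This is the framed form of the group $\mcH_\phi(F;P)$ of \cite{Gol,QW}. Put $\mcH^0=\mcH\cap\PMod(S)$.

For $\psi\in\mcH$, an isotopy from $\phi\psi\phi^{-1}$ to $\psi$ extends $\psi$ to a diffeomorphism $\hat\psi$ of $M$ preserving each fiber. The isotopy is unique up to homotopy, because the components of the diffeomorphism group of $S$ relative to $\partial S$ are contractible \cite{ES}. We obtain a homomorphism $\mcH^0\to\PMod(M)$, and hence an action of $\mcH^0$ on $V_Z(E;X)$.

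To extend the action to $\mcH$, choose $p_i\in P\cap L_i$ and let $n_i=|P\cap L_i|$. Parameterize the boundary torus of $L_i$ by the suspension flow, starting at the circle about $p_i$. Then $\hat\psi$ respects these parameterizations up to a longitudinal rotation of the $i$-th torus by $k_i/n_i$ of a turn, where $k_i\in\Z$. Undoing the rotations in collars gives an element of $\Mod(E)$. Adding $n_i$ to $k_i$ multiplies its action by a twist scalar $\theta(X_i)$. We fix a logarithm of $\theta$ for each label and divide the action by $\prod_i\theta(X_i)^{k_i/n_i}$. Since rotations add under composition, the result is a linear representation of $\mcH$ extending that of $\mcH^0$.

\subsection{$G$-structures and their bordism groups}\label{bordism}

\begin{mydef}
A \emph{marked group} is a finite group $G$ with a central element $z$ such that $z^2=1$. A \emph{$G$-structure} on $W$ is a principal $G$-bundle over $\Fr(W)$ whose holonomy along $\epsilon$ is $z$.
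\end{mydef}

Structures push forward along homomorphisms that preserve the marked elements. A product $Q\times\Z_2$ is always marked by the generator of $\Z_2$. A $(Q\times\Z_2)$-structure is then a spin structure together with a $Q$-bundle. In general a $G$-structure is a lift of the stable tangent bundle along
$$B_G=B(\Spin\times_{\Z_2}G)\longrightarrow BSO.$$
Let $\Omega_n(G)$ be the corresponding bordism groups, and let $\Omega_4^0(G)$ be the kernel of the signature. The fiber of $B_G\to BSO$ is $BG$, so this map is a rational homology equivalence of spaces of finite type. Therefore $\Omega_4(G)$ is finitely generated of rank one, and $\Omega_4^0(G)$ is finite.

As in any bordism theory, doubles are null-bordant, and three manifolds with $G$-structures and a common boundary satisfy
\begin{equation}\label{add}
[W_0\cup-W_2]=[W_0\cup-W_1]+[W_1\cup-W_2].
\end{equation}

Let $Y$ be a connected $n$-manifold with $\partial Y\neq\emptyset$, and let $\xi$ be a $G$-structure on $Y$. We say that $f\in\PMod(Y)$ \emph{preserves} $\xi$ if it lifts to an automorphism of $\xi$ that is the identity near $\partial Y$. The lift is then unique. These elements form a subgroup $\PMod(Y,\xi)$ of finite index, because $\xi|_{\partial Y}$ has only finitely many extensions to $Y$ up to isomorphism relative to $\partial Y$. For $f$ in this subgroup, the closed manifold
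$$O(f)=\Cyl(f)\cup-\Cyl(\id)$$
has a $G$-structure. By \eqref{add}, its class defines a homomorphism
$$o:\PMod(Y,\xi)\longrightarrow\Omega_{n+1}(G).$$
For $n=3$ the image lies in $\Omega_4^0(G)$, by additivity of the signature. If $Y$ is closed, then $O(f)$ is the mapping torus, and $o$ is a homomorphism on the group of pairs consisting of a diffeomorphism and a lift.

We need the following case of Kreck's theorem \cite[Thm.~2 and Cor.~3]{Kre}. The hypothesis on holonomy says that the maps $W_i\to B_G$ are $2$-connected.

\begin{mypro}[Kreck]\label{kreck}
Let $W_0,W_1$ be connected $4$-manifolds with a common boundary and with $G$-structures that agree on it. Suppose that both holonomy maps $\tp(W_i)\to G$ are isomorphisms, and that $[W_0\cup-W_1]=0$ in $\Omega_4(G)$. Then $W_0\#a(S^2\times S^2)$ and $W_1\#b(S^2\times S^2)$ are diffeomorphic relative to the boundary for some $a,b\ge0$.
\end{mypro}

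\section{Surgery and Mapping Class Groups}\label{surgery}

In this section $Y$ is a connected $3$-manifold. We decompose $Z(Y)$ according to finite quotients of $\tp(Y)$, and give a criterion for a diffeomorphism to act trivially on a summand.

\subsection{Surgery projectors}

Give $S^1\times D^3$ the stable framing that extends over $D^2\times D^3$. An oriented embedding of $S^1\times D^3$ in a connected $4$-manifold $W$ then determines a conjugacy class in $\tp(W)$. Homotopies of circles in $W$ can be deformed to isotopies, and the two normal framings of a circle differ by $\epsilon$. So any classes $w_1,\dots,w_k$ are realized by disjoint embeddings, uniquely up to isotopy. Let $W[w_1,\dots,w_k]$ be the result of surgery on them.

By van Kampen's theorem, both $W[w]$ and the trace of the surgery have $\tp$ equal to $\tp(W)/\langle\!\langle w\rangle\!\rangle$. Also $W[1]=W\#(S^2\times S^2)$. For $w\in\tp(Y)$ define
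$$\delta_w=s^{-1}Z\big((Y\times I)[w]\big)\in\End(Z(Y)).$$

\begin{mylem}\label{proj}
The $\delta_w$ are commuting idempotents. They depend only on the conjugacy class of $w$, and satisfy $\delta_1=\id$ and
\begin{equation}\label{slide}
\delta_w\delta_u=\delta_w\delta_{u'}\quad\text{if }u\equiv u'\text{ modulo }\langle\!\langle w\rangle\!\rangle.
\end{equation}
There is a finite decomposition $Z(Y)=\bigoplus_NZ(Y)_N$, indexed by normal subgroups $N$ of $\tp(Y)$, such that $\delta_w$ acts on $Z(Y)_N$ as $1$ if $w\in N$ and as $0$ otherwise.
\end{mylem}

\begin{proof}
Stacking bordisms gives $\delta_w\delta_u=s^{-2}Z((Y\times I)[w,u])$, which is symmetric in $w$ and $u$. If the surgery on $w$ is done first, the second surgery depends only on the image of $u$ in $\tp(Y)/\langle\!\langle w\rangle\!\rangle$. This proves \eqref{slide}. Equation \eqref{stab} gives $\delta_1=\id$, and so $\delta_w^2=\delta_w\delta_1=\delta_w$.

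Since $\End(Z(Y))$ is finite dimensional, $Z(Y)$ is a finite sum of joint eigenobjects. Given a non-zero one, let $N$ be the set of $w$ for which $\delta_w$ acts on it as $1$. This set contains $1$ and is invariant under conjugation. If $w,u\in N$, then $\delta_w\delta_{w^{-1}u}=\delta_w\delta_u$ shows that $w^{-1}u\in N$.
\end{proof}

\subsection{A uniform bound on the index}

Let $J$ be $S^1\times S^2$ with two balls removed, and put $m_Z=\sum_{a,b}\dim V_Z(J;a,b)$, where $a,b$ run over the labels of its two boundary spheres.

\begin{mylem}\label{index}
If $Z(Y)_N\ne0$, then $N$ has index at most $m_Z$ in $\tp(Y)$.
\end{mylem}

\begin{proof}
Let $D\subset\tp(Y)$ be a finite set of elements that are distinct modulo $N$. The idempotent
$$e=\prod_{u\ne u'\in D}(1-\delta_{uu'^{-1}})$$
is the identity on $Z(Y)_N$. Choose labels $X$ such that $e\neq0$ on $V_Z(Y;X)$.

Attach $h$ one-handles to $Y\times I$ to get a bordism $B$ from $Y$ to $Y_h=Y\#h(S^1\times S^2)$. The group $\tp(Y_h)$ is generated by $\tp(Y)$ and loops $t_1,\dots,t_h$ over the handles. Let $e_h\in\End(Z(Y_h))$ be given by the same formula as $e$. For $\mathbf u=(u_1,\dots,u_h)\in D^h$ consider the idempotent
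$$e_{\mathbf u}=e_h\prod_{i=1}^h\delta_{t_iu_i^{-1}}.$$
By \eqref{slide}, $\delta_{t_iu^{-1}}\delta_{t_iu'^{-1}}=\delta_{t_iu^{-1}}\delta_{uu'^{-1}}$. For $u\neq u'$ in $D$ this is killed by $e_h$. Hence the $e_{\mathbf u}$ are pairwise orthogonal.

To see that $e_{\mathbf u}\ne0$, attach two-handles to $Y_h$ along knots homotopic to the $t_iu_i^{-1}$, where the $i$-th knot passes once over the $i$-th one-handle and misses the others. Call this bordism $B_{\mathbf u}$. The handles cancel, so we may identify $B_{\mathbf u}\circ B$ with $Y\times I$ relative to the bottom and the sides. The resulting map $r:\tp(Y_h)\to\tp(Y)$ is the identity on $\tp(Y)$ and sends $t_i$ to $u_i$ or to $\epsilon u_i$. Changing the $i$-th framing by one exchanges the two cases, so we can arrange $r(t_i)=u_i$. By the definition of the projectors,
$$Z(B_{\mathbf u})\,\delta_{w_1}\cdots\delta_{w_k}\,Z(B)=\delta_{r(w_1)}\cdots\delta_{r(w_k)}.$$
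Thus $Z(B_{\mathbf u})e_{\mathbf u}Z(B)=e$, and $e_{\mathbf u}$ is non-zero on $V_Z(Y_h;X)$.

It follows that $|D|^h\le\dim V_Z(Y_h;X)$. On the other hand, $Y_h$ is glued from a punctured $Y$, a chain of $h$ copies of $J$, and a ball. By \eqref{glue} the dimension is at most $c\,m_Z^h$, with $c$ independent of $h$. Letting $h\to\infty$ gives $|D|\le m_Z$.
\end{proof}

\subsection{Finiteness of the images}

For each non-zero summand, $G_N=\tp(Y)/N$ is a finite group, marked by the image of $\epsilon$. The quotient map is the holonomy of a $G_N$-structure $\xi_N$ on $Y$.

\begin{mypro}\label{criterion}
Suppose that $\partial Y\ne\emptyset$ and $Z(Y)_N\neq0$. If $f\in\PMod(Y,\xi_N)$ and $o(f)=0$, then $f$ acts as the identity on $Z(Y)_N$.
\end{mypro}

\begin{proof}
The subgroup $N$ has finite index in a finitely generated group, so it has finitely many generators $w_1,\dots,w_k$. Put
$$W_0=(Y\times I)[w_1,\dots,w_k],\qquad W_1=\Cyl(f)\circ W_0.$$
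The structure $\xi_N$ extends over the traces of the surgeries. So $W_0$ and $W_1$ have $G_N$-structures that agree on the boundary, and their holonomy maps are isomorphisms. The traces give a bordism from $W_1\cup-W_0$ to $O(f)$. Therefore Prop.~\ref{kreck} applies, and $a=b$ there because $W_0$ and $W_1$ have the same Euler characteristic. By \eqref{stab}, $Z(W_1)=Z(W_0)$. This says that
$$Z(\Cyl(f))\,\delta_{w_1}\cdots\delta_{w_k}=\delta_{w_1}\cdots\delta_{w_k},$$
and the product of the $\delta_{w_i}$ is the identity on $Z(Y)_N$.
\end{proof}

\begin{mythm}\label{finite}
Let $Z$ be a $1$-extended $(3+1)$-TQFT, and let $Y$ be a connected $3$-manifold with boundary labels $X$. The label preserving subgroup of $\Mod(Y)$ acts on $V_Z(Y;X)$ through a finite group. In particular, the projective motion group representation of every labeled link in $S^3$ has finite image.
\end{mythm}

\begin{proof}
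Suppose that $\partial Y\ne\emptyset$. Since $\Omega_4^0(G_N)$ is finite, the kernel of $o$ on $\PMod(Y,\xi_N)$ has finite index in $\Mod(Y)$. There are finitely many $N$ with $Z(Y)_N\ne0$, and by Prop.~\ref{criterion} the intersection of these kernels acts trivially on $Z(Y)$. If $Y$ is closed, every diffeomorphism is isotopic to one that fixes a given ball. Remove the ball and apply \eqref{glue}.
\end{proof}

\section{Dimension reduction for links with generalized axes}\label{reduction}

We return to the notation of Sec.~\ref{motion}.

\subsection{The two forms of the conjecture}

A $(2+1)$-TQFT assigns to each labeling of $\partial S$ a representation, possibly projective, of the whole group $\PMod(S)$. The exact form of \cite[Conjecture 4.1]{QW} would make $V_Z(E;X)$ a direct sum of restrictions of such representations. This can fail for every choice of $(2+1)$-TQFTs.

\begin{mypro}\label{counter}
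Let $Z$ be the untwisted DW theory of the symmetric group $S_3$, and let $L$ be the unlink with three components. There are pure flux labels $X$ and a generalized axis such that the representation $V_Z(E;X)$ of $\mcH^0$ is not a direct sum of restrictions of projective representations of $\PMod(S)$.
\end{mypro}

\begin{proof}
Let $\gamma$ be a connected sum of $13$ trefoils, so that $F$ has genus $13$. Take the monodromy to be the identity on a collar of $\gamma$, and let $P$ be three points of a disk in this collar. Then $L$ consists of three meridians of $\gamma$, which form an unlink. The pure braids of the disk lift to $\mcH^0$.

Label each component by the pure flux with a transposition on the meridian and $1$ on the longitude. Then $V_Z(E;X)$ has as a basis the conjugacy classes of triples of transpositions. Identify the transpositions with $\mathbb F_3$, so that $S_3$ is the affine group. The class of $(a,b,c)$ is recorded by $(d_1,d_2)=(b-a,c-b)$ up to sign, so the dimension is $5$. The two Artin generators act by
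$$(d_1,d_2)\mapsto(d_1,d_1+d_2),\qquad(d_1,d_2)\mapsto(d_1-d_2,d_2).$$
They have order three, so their squares generate $PSL_2(\mathbb F_3)$. Thus the image of $\mcH^0$ is not abelian.

For a surface of genus $g\ge3$, every homomorphism from $\PMod$ to $GL_n(\C)$ with $n\le2g-1$ is trivial \cite[Thm.~1]{Kor}, \cite{FH}. If $U$ is a projective representation of $\PMod(S)$ of dimension at most $5$, this applies to $\End(U)$, so the action on $U$ is by scalars. A direct sum of such representations has abelian image.
\end{proof}

The sub-representation form, on the other hand, always holds.

\begin{mythm}\label{main}
For every $1$-extended $(3+1)$-TQFT $Z$ there is a finite group $\Gamma$ such that $Z'=\DW_\Gamma^{2+1}\otimes\TV$ has the following properties, for every link with a generalized axis and every labeling $X$.
\begin{enumerate}
\item As a representation of $\mcH^0$, the space $V_Z(E;X)$ embeds in a finite direct sum of surface braid group representations $V_{Z'}(S;a)$, where each $a$ labels $\partial S$ by labels of $Z'$.
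\item Let $R$ be the direct sum of all labels of $Z'$, and suppose that no label of $Z$ is carried by more than $k$ components of $L$. As a representation of $\mcH$, the space $V_Z(E;X)$ embeds in a finite direct sum of copies of
$$V_{Z'}(S;R^{\oplus(k+1)},\dots,R^{\oplus(k+1)},R),$$
where the last object is placed on $\gamma$.
\end{enumerate}
\end{mythm}

The proof occupies the next three subsections. We first recall what we need about $\TV$. It is a unitary $1$-extended $(2+1)$-TQFT, and its partition function on a connected closed $3$-manifold is $\frac14|\tau_4|^2$ \cite{Tur,BK}. Here $\tau_4$ is the $SU(2)_2$ invariant with $\tau_4(S^3)=1$. Kirby and Melvin \cite[Sec.~7]{KM} proved that $\tau_4(Y)=\sum_\sigma\zeta^{\mu(Y,\sigma)}$, where $\sigma$ runs over the spin structures and $\zeta$ is a fixed primitive $16$-th root of unity. Thus
\begin{equation}\label{km}
\TV(Y)=\frac14\sum_{\sigma,\sigma'}\zeta^{\mu(Y,\sigma)-\mu(Y,\sigma')}.
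\end{equation}

\subsection{Killing bordism classes}

Let $Q$ be a finite group and $x\in\Hom(Q,\Z_2)$. A $Q$-bundle $\eta$ on a closed spin $3$-manifold $(Y,\sigma)$ gives a class $x(\eta)\in H^1(Y;\Z_2)$. Put
$$\lambda_x(Y,\sigma,\eta)=\zeta^{\mu(Y,\sigma)-\mu(Y,\sigma+x(\eta))}.$$
If $(Y,\sigma,\eta)$ bounds, both Rochlin invariants are computed by the same $4$-manifold. So $\lambda_x$ is a character of $\Omega_3(Q\times\Z_2)=\Omega_3^{\Spin}(BQ)$.

\begin{mylem}\label{kill}
For every marked group $G$ there are a finite group $Q$, a surjection of marked groups $Q\times\Z_2\to G$, and a homomorphism $\nu:\Omega_3(Q\times\Z_2)\to H_1(Q;\Z_2)$ such that:
\begin{enumerate}
\item $\Omega_4^0(Q\times\Z_2)$ maps to zero in $\Omega_4(G)$;
\item $\ker\nu$ maps to zero in $\Omega_3(G)$;
\item $\lambda_x=(-1)^{x\circ\nu}$ for every $x\in\Hom(Q,\Z_2)$.
\end{enumerate}
\end{mylem}

\begin{proof}
Choose a free group $\Lambda$ of finite rank mapping onto $G$. Let $Q_0$ be its image in $G\times H_1(\Lambda;\Z_2)$. The profinite completion of $\Lambda$ has cohomological dimension at most one \cite[Ch.~I]{Ser}. So for $p\ge2$, every class in $H^p$ of a finite quotient of $\Lambda$, with coefficients in $\Z_2$ or $\mathbb Q/\Z$, dies in a larger finite quotient. These cohomology groups are finite, and are dual to homology with coefficients in $\Z_2$ or $\Z$. Hence there are finite quotients
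$$\Lambda\to Q_3\to Q_2\to Q_1\to Q_0$$
such that each $Q_{j+1}\to Q_j$ is zero on $H_p(-;\Z)$ and $H_p(-;\Z_2)$ for $p=2,3,4$. Put $Q=Q_3$, and send the generator of $\Z_2$ to $z$. All the groups $Q_j$ have the same $H_1(-;\Z_2)$ as $\Lambda$.

The groups $\Omega^{\Spin}_n$ for $n=0,\dots,4$ are $\Z,\Z_2,\Z_2,0,\Z$. For $n\le4$, the Atiyah-Hirzebruch spectral sequence shows that $\Omega_n^{\Spin}(BQ_{j+1})\to\Omega_n^{\Spin}(BQ_j)$ sends skeletal filtration $p$ into filtration $p-1$ whenever $p\ge2$. After three steps we reach filtration $1$. We may take the wedge of circles $B\Lambda$ as the $1$-skeleton of $BQ_0$. So the image in $\Omega_n^{\Spin}(BQ_0)$ of any $y\in\Omega_n^{\Spin}(BQ)$ comes from
$$\Omega_n^{\Spin}(B\Lambda)=\Omega_n^{\Spin}\oplus\big(H_1(\Lambda;\Z)\otimes\Omega_{n-1}^{\Spin}\big).$$
For $n=4$ this group is $\Z$ and is detected by the signature, which proves (1).

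For $n=3$ it is $H_1(\Lambda;\Z_2)$. The basis element belonging to a circle of $B\Lambda$ is $T^2\times S^1$, mapped onto that circle, with the odd spin structure on $T^2$. The two spin structures on the last factor give Rochlin invariants $8$ and $0$. So if the image of $y$ comes from $u\in H_1(\Lambda;\Z_2)$, then $\lambda_x(y)=(-1)^{x(u)}$ for all $x$. This determines $u$, additively in $y$. Setting $\nu(y)=u$ gives (2) and (3).
\end{proof}

\subsection{From the link exterior to the fiber}

Given a marked group $G$, let $G'\to G$ be the surjection of Lemma~\ref{kill}. The fiber product $K=G'\times_GG'$ is marked diagonally. Apply the lemma again, now to $K$, to obtain $Q\times\Z_2\to K$ and $\nu$. We write $Q=Q(G)$. This group does not depend on $S$ or $\phi$.

\begin{mypro}\label{fiber}
For every $G$-structure $\xi$ on the mapping torus $M$, there are a spin structure $\sigma$ and a $Q(G)$-bundle $\eta$ on $S$ with the following property. If $\psi\in\mcH^0$ preserves $(\sigma,\eta)$ and $\nu(o(\psi))=0$, then $\hat\psi$ preserves $\xi$ and $o(\hat\psi)=0$.
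\end{mypro}

\begin{proof}
The structure $\xi$ is the mapping torus of a lift $\tilde\phi$ of $\phi$ to its restriction $\xi_S$ to the fiber. Since $\tp(S)$ is the product of a free group and $\langle\epsilon\rangle$, structures on $S$ lift along any surjection of marked groups. Let $\xi_0$ be a lift of $\xi_S$ to $G'$. By means of $\tilde\phi$, the structure $\xi_1=\phi^*\xi_0$ is a second lift of $\xi_S$, and $\tilde\phi$ is covered by an isomorphism $\xi_1\to\xi_0$. The fiber product of $\xi_0$ and $\xi_1$ over $\xi_S$ is a $K$-structure $\kappa$. Let $(\sigma,\eta)$ be a lift of $\kappa$ to $Q\times\Z_2$.

Let $\psi$ be as in the statement. It preserves $\kappa$, $\xi_0$, $\xi_1$ and $\xi_S$. These therefore define structures on the closed $3$-manifold $Y=O(\psi)$, which we denote by the same letters. Let $\tilde\psi$ be the lift of $\psi$ to $\xi_S$. The isotopy from $\phi\psi\phi^{-1}$ to $\psi$ lifts to an isotopy that starts at $\tilde\phi\tilde\psi\tilde\phi^{-1}$ and is the identity near $\partial S$. By uniqueness of lifts it ends at $\tilde\psi$. Hence $\hat\psi$ preserves $\xi$.

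As $\hat\psi$ preserves each fiber of $M$, the manifold $O(\hat\psi)$ fibers over the circle with fiber $Y$. With its $G$-structure, it is the mapping torus of an automorphism $\Phi$ of $(Y,\xi_S)$ that equals $\tilde\phi\times\id$ on the half $\Cyl(\id)=S\times I$. The two halves of $Y$ are handlebodies, so $\tp(S\times I)\to\tp(Y)$ is onto. Consequently an isomorphism between two structures on $Y$, given over $S\times I$, extends uniquely over $Y$. It follows that $\Phi$ is covered by an isomorphism of $G'$-structures
$$(Y,\xi_1)\longrightarrow(Y,\xi_0).$$

By Lemma~\ref{kill}(2) for $K$, the manifold $(Y,\kappa)$ bounds a $4$-manifold $U$ with a $K$-structure. Let $U_0$ and $U_1$ be $U$ with the $G'$-structures given by the two projections of $K$. The isomorphism above gives $U_1\cup_\Phi-U_0$ a $G'$-structure, and this closed manifold has signature zero. Now $U_0$ and $U_1$ have the same underlying $G$-structure. So Lemma~\ref{kill}(1) for $G$ gives
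$$[U\cup_\Phi-U]=0\quad\text{in }\Omega_4(G).$$

Finally, apply \eqref{add} to $\Cyl(\Phi)$, $Y\times I$ and $U\sqcup-U$. It shows that, up to orientation, $U\cup_\Phi-U$ is bordant to the disjoint union of the mapping torus of $\Phi$ and the double of $U$. The double bounds, so $o(\hat\psi)=0$.
\end{proof}

\subsection{Representations from the $(2+1)$-TQFT}

Let $\Gamma$ be the product of the groups $Q(G)$ over the finitely many isomorphism classes of marked groups $G$ of order at most $m_Z$. Put $Z'=\DW^{2+1}_\Gamma\otimes\TV$. The next proof uses a description of the $SU(2)_2$ representations by spin structures, which goes back to Wright \cite{Wri}. We derive the form that we need from \eqref{km}.

\begin{mylem}\label{realize}
Let $Q=Q(G)$ be one of the factors of $\Gamma$, and let $(\sigma,\eta)$ be a spin structure and a $Q$-bundle on $S$. Let $\mcA=\PMod(S,(\sigma,\eta))$, and let $\mcD\subset\mcA$ be the kernel of $\nu\circ o$. Then the permutation representation $\C[\PMod(S)/\mcD]$ embeds in a finite direct sum of spaces $V_{Z'}(S;a)$.
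\end{mylem}

\begin{proof}
Let $\Sigma=\partial(S\times I)$ be the double of $S$. We first describe $V_{\TV}(\Sigma)$. For spin structures $q,q'$ on $\Sigma$, consider the group of diffeomorphisms $f$ of $\Sigma$ together with a lift to $q$ and a lift to $q'$. The lifts give two spin structures on the mapping torus $O(f)$, with Rochlin invariants $\mu$ and $\mu'$. By Sec.~\ref{bordism}, $\zeta^{\mu-\mu'}$ is a character of this group.

Call $(q,q')$ \emph{admissible} if the character is trivial on the four pairs of lifts of the identity. In that case it descends to a character $\chi_{q,q'}$ of the stabilizer of $(q,q')$ in $\Mod(\Sigma)$. Otherwise its sum over the four pairs of lifts of any $f$ is zero. A spin structure on $O(f)$ amounts to an $f$-invariant spin structure on $\Sigma$ and one of the two lifts of $f$. So \eqref{km} gives
$$\operatorname{tr}\big(f\,|\,V_{\TV}(\Sigma)\big)=\TV(O(f))=\sum_{(q,q')}\chi_{q,q'}(f),$$
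where the sum is over the admissible pairs fixed by $f$. The right side is the character of the sum, over the orbits of admissible pairs, of the representations induced from the $\chi_{q,q'}$. That sum and $V_{\TV}(\Sigma)$ are both unitary, so they are isomorphic. Thus $V_{\TV}(\Sigma)$ is a direct sum of lines indexed by the admissible pairs, the group $\Mod(\Sigma)$ permutes the lines, and the stabilizer of a line acts on it by $\chi_{q,q'}$.

The space $V_{\DW_\Gamma}(\Sigma)$ is the permutation representation on the isomorphism classes of $\Gamma$-bundles \cite[Sec.~3.1]{QW}. Since $Q$ is a direct factor of $\Gamma$, non-isomorphic $Q$-bundles give non-isomorphic $\Gamma$-bundles.

Pull $(\sigma,\eta)$ back to $S\times I$, and let $(\bar\sigma,\bar\eta)$ be its restriction to $\Sigma$. Fix $x\in\Hom(Q,\Z_2)$. The pair $(\bar\sigma,\bar\sigma+x(\bar\eta))$ is admissible, because all the relevant spin structures on $\Sigma\times S^1$ extend over $S\times I\times S^1$. This pair and $\bar\eta$ index a line $\ell_x$ of $V_{Z'}(\Sigma)$.

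Let $\psi\in\PMod(S)$ act on $\Sigma$ as $\psi\cup\id$. We claim that the stabilizer of $\ell_x$ is $\mcA$. Clearly $\mcA$ stabilizes $\ell_x$. Conversely, if $\psi$ stabilizes $\ell_x$, then $\psi\cup\id$ lifts to $(\bar\sigma,\bar\eta)$. Over the second copy of $S$ the lift is a gauge transformation, which extends over $S\times I$. Composing with the inverse of this extension makes the lift the identity over the second copy. Hence $\psi\in\mcA$.

With this lift, $O(\psi\cup\id)$ is bordant to $O(\psi)$, by attaching $S\times D^2$ along the part $S\times S^1$ swept out by the second copy. So $\mcA$ acts on $\ell_x$ by $\lambda_x\circ o$. The lines in the orbit of $\ell_x$ therefore span a copy of
$$\Ind_{\mcA}^{\PMod(S)}(\lambda_x\circ o)\subset V_{Z'}(\Sigma).$$
By Lemma~\ref{kill}(3), every character of the group $\mcA/\mcD\subset H_1(Q;\Z_2)$ has the form $\lambda_x\circ o$. So $\C[\PMod(S)/\mcD]$ is a finite direct sum of these induced representations. By \eqref{glue}, $V_{Z'}(\Sigma)$ restricts to $\PMod(S)$ as a direct sum of spaces $V_{Z'}(S;a)$.
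\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Write $V=V_Z(E;X)$. The exterior $E$ is obtained from $M$ by gluing in a solid torus on which $\mcH^0$ acts as the identity. So the decomposition of $Z(M)$ in Lemma~\ref{proj} gives a decomposition $V=\bigoplus_NV_N$ of vector spaces. By Lemma~\ref{index}, each group $G_N$ that occurs has order at most $m_Z$.

Apply Prop.~\ref{fiber} to $\xi_N$, and let $\mcD_N$ be the finite index subgroup attached to the resulting pair $(\sigma,\eta)$ in Lemma~\ref{realize}. By Props.~\ref{fiber} and \ref{criterion}, the group $\mcD_N\cap\mcH^0$ fixes every vector of $V_N$. Choosing bases of the $V_N$, we see that $V$ is a quotient of a finite direct sum of the representations $\C[\mcH^0/(\mcD_N\cap\mcH^0)]$. This sum has finite image, so $V$ is also a sub-representation of it. Moreover
$$\C[\mcH^0/(\mcD_N\cap\mcH^0)]\subset\C[\PMod(S)/\mcD_N]$$
as representations of $\mcH^0$. Lemma~\ref{realize} now proves (1).

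For (2), let $V'=V_{Z'}(S;R,\dots,R)$. This is a representation of $\mcH$ whose restriction to $\mcH^0$ contains every $V_{Z'}(S;a)$. By (1), there are embeddings of representations of $\mcH$
$$V\subset\Ind_{\mcH^0}^{\mcH}V\subset\big(V'\otimes\C[\mcH/\mcH^0]\big)^{\oplus r}$$
for some $r$. The space displayed in (2) is the tensor product of $V'$ with the permutation representation on the colorings $P\to\{0,\dots,k\}$. Color the points $p_i$ by $1,\dots,k$ so that components with the same label get different colors, and color all other points by $0$. An element of $\mcH$ that preserves this coloring fixes each $p_i$. It commutes with $\phi$, so it fixes all of $P$. The orbit of the coloring therefore spans a copy of $\C[\mcH/\mcH^0]$, which proves (2).
\end{proof}

The factor $\TV$ can be omitted if $Z(\C P^2\#\overline{\C P}{}^2)\ne0$, as is the case for every twisted DW theory. Indeed, surgery on $\epsilon$ is connected sum with this manifold, so $\delta_\epsilon$ is then a non-zero scalar idempotent. Thus $\epsilon\in N$ for all $N$, and the $\xi_N$ are ordinary principal bundles. The proof can then be run with oriented bordism in place of spin bordism. Since $\Omega_n^{SO}=0$ for $n=1,2,3$, the map $\nu$ does not arise, and $Z'=\DW_\Gamma^{2+1}$ suffices.

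\subsection{Torus links}

For torus links, an exact decomposition follows from the gluing formula once suitable coordinates are chosen. Let $Z_{DR}=Z(-\times S^1)$ be the product reduction of $Z$. It is a $1$-extended $(2+1)$-TQFT with $Z_{DR}(S^1)=Z(T^2)$, so its labels are exactly the loop labels of $Z$.

Let $L=TL_{(p,q)^n}$ consist of $n$ parallel $(p,q)$-torus knots, with $p,q\ge2$ coprime. Choose integers $u,v$ with $pv-qu=1$. Write $S^3=T_1\cup(T^2\times I)\cup T_2$, where the solid tori $T_1$ and $T_2$ have cores in the classes $(1,0)$ and $(0,1)$. The classes $(u,v)$ and $(p,q)$ form a basis of $H_1(T^2;\Z)$. Hence $T^2\times I=\mathbb A\times S^1$, where $\mathbb A$ is an annulus with core $(u,v)$ and the circle factor has class $(p,q)$. In these coordinates $L$ is the product of $n$ points of $\mathbb A$ with $S^1$, and we give it the product framing. Let $\mathbb A_n$ be $\mathbb A$ with disks about these points removed, so that
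\begin{equation}\label{pieces}
E=T_1\cup(\mathbb A_n\times S^1)\cup T_2.
\end{equation}
By a framed annular braid we mean an element $\beta\in\Mod(\mathbb A_n)$ that fixes both circles of $\partial\mathbb A$. It acts on $E$ by $\beta\times\id$, extended by the identity.

\begin{mythm}\label{torus}
Let $Z$ be any $1$-extended $(3+1)$-TQFT and $X$ any labeling of $TL_{(p,q)^n}$. Up to boundary twists, every motion acts on $E$ as a framed annular braid. As representations of the label preserving framed annular braids,
$$V_Z(E;X)\cong\bigoplus_{a,b}V_Z(T_1;a^*)\otimes V_Z(T_2;b^*)\otimes V_{Z_{DR}}(\mathbb A_n;X,a,b),$$
where the action on the first two factors is trivial.

In particular, let $Z$ be the untwisted DW theory of a finite group $G$. Write $X_i=([g_i,h_i],\alpha_i)$, where $g_i$ and $h_i$ are the holonomies of the meridian and of the circle factor, and $\alpha_i$ is any irreducible representation of their common centralizer. Then $V_Z(E;X)=0$ unless all $h_i$ are conjugate. If $h_i=c$ for all $i$, then
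$$V_Z(E;X)\cong\bigoplus_{[x],[y]}V_{\DW^{2+1}_{C(c)}}\big(\mathbb A_n;([g_i],\alpha_i),([x^u],\mathbf 1),([y^v],\mathbf 1)\big).$$
Here $[x]$ and $[y]$ run over the conjugacy classes of $C(c)$ with $x^p=y^q=c$, and the fluxes on $\partial\mathbb A$ are measured along $(u,v)$.
\end{mythm}

\begin{proof}
By Goldsmith \cite[Thm.~8.7]{Gol}, see also \cite[Prop.~2]{QW}, the motion group is generated by the exchanges of neighboring components and by the rotations of single components about a core circle. These motions pass through links of the form $P_t\times S^1$ with $P_t\subset\mathbb A$. Hence they are induced by annular braids. The first isomorphism is \eqref{glue} applied to \eqref{pieces}.

For DW theory, $Z_{DR}\cong\bigoplus_{[c]}\DW^{2+1}_{C(c)}$ as $1$-extended theories, where $c$ is the holonomy of the circle factor \cite{MW}. Since $\mathbb A_n$ is connected, all its labels must belong to the same summand. A bundle on $T_1$ with core holonomy $x$ has holonomies $x^p$ and $x^u$ along $(p,q)$ and $(u,v)$. As $p$ and $u$ are coprime, this pair determines $x$ and has centralizer $C(x)$. By the description of the DW spaces in \cite[Sec.~3.3]{QW}, $V_Z(T_1;a^*)$ is one dimensional if $a$ is the pure flux of such a pair, and is zero otherwise. The same holds for $T_2$ with $y^q$ and $y^v$. Substituting in the first isomorphism gives the second.
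\end{proof}

\end{document}
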